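\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\HH{{\mathcal H}}
\def\II{{\mathcal I}}
\def\M{{\mathcal M}}
\def\P{{\mathcal P}}
\def\W{{\mathcal W}}
\def\crit{\mathrm{Cr}}
\def\PC{\mathrm{PC}}
\DeclareMathOperator{\dist}{dist}

\title{Critical orbits and the dimension theory of multimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For topologically exact multimodal maps with non-flat, non-preperiodic critical points, we determine all possible limits of the entropy and the Lyapunov exponent along convergent sequences of invariant measures. The answer is given in terms of the critical orbits, and no growth or recurrence condition is assumed. We use it to compute the dimension of the set of points which are generic for a given invariant measure and have a given positive Lyapunov exponent. For a class containing almost every stochastic quadratic map we also prove the full large deviation principle for finite time Lyapunov exponents.
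\end{abstract}

\maketitle

\section{Introduction}

Multifractal analysis sorts points by the long term behaviour of their orbits and asks for the dimension of each class. The statistics of an orbit are recorded by its empirical measures $\E_n(x):=\frac1n\sum_{j<n}\delta_{f^j(x)}$, so the basic classes are the sets of \emph{generic points}
\[
G(\mu):=\{x:\E_n(x)\to\mu\}.
\]
For a mixing expanding Markov map of the interval, every point of $G(\mu)$ has Lyapunov exponent $\lambda(\mu):=\int\log|Df|\,d\mu$, and $G(\mu)$ has dimension $h(\mu)/\lambda(\mu)$, where $h$ denotes entropy. The usual multifractal spectra are obtained by maximising this ratio under a constraint (see \cite{Ba}). This picture depends on the continuity of $\mu\mapsto\lambda(\mu)$, which can fail when there are critical points \cite{BK}.

The Lyapunov spectrum of multimodal maps was computed by Iommi and Todd \cite{IT2} and by Gelfert, Przytycki and Rams \cite{GPR}. It involves the exponent alone, and so does not see how the exponent is related to the statistics. In this paper we describe that relation. We show that every discontinuity of the exponent is produced by the critical orbits, we compute its size, and we obtain the joint spectrum of statistics and exponents.

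Let $I=[0,1]$, and let $\F$ be the class of $C^1$ maps $f:I\to I$ such that:
\begin{enumerate}[a)]
\item the set $\crit:=\{Df=0\}$ is finite, and each $c\in\crit$ has an order $1<\ell_c<\infty$, meaning that $|Df(x)|/|x-c|^{\ell_c-1}$ is bounded away from $0$ and $\infty$ near $c$;
\item $f$ is topologically exact, that is, $N(J):=\min\{n\ge0:f^n(J)=I\}$ is finite for every non-degenerate interval $J$;
\item every critical point has an infinite orbit.
\end{enumerate}
We write $\M$ for the space of invariant probability measures, with the weak$^*$ topology. The influence of the critical points is encoded in the following set.

\begin{defi}
A \emph{link} is a triple $(c,U,n)$, where $n\ge1$ and $U$ is a non-degenerate closed interval with endpoint $c\in\crit$ such that $Df^n\ne0$ on the interior of $U$. A \emph{chain} is a sequence of links $\Gamma=(c_i,U_i,n_i)_{i=1}^m$ with $f^{n_i}(U_i)\supset U_{i+1}$ for $i<m$. Putting $n=\sum n_i$, we set
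\[
\nu(\Gamma):=\frac1n\sum_{i=1}^m n_i\,\E_{n_i}(c_i),\qquad
\gamma(\Gamma):=\frac1n\sum_{i=1}^m\log\frac{|f^{n_i}(U_i)|}{|U_i|}.
\]
We call $\Gamma$ a \emph{$\delta$-chain} if $m+N(f^{n_m}(U_m))\le\delta n$. Let $\C_\delta$ be the closed convex hull of the pairs $(\nu(\Gamma),\gamma(\Gamma))$ over all $\delta$-chains, and let $\C:=\bigcap_{\delta>0}\C_\delta$.
\end{defi}

We will see that $\C$ is non-empty and compact, and that every $(\nu,\gamma)\in\C$ satisfies $\nu\in\M$ and $0\le\gamma\le\lambda(\nu)/\min_c\ell_c$. Theorem~\ref{thm:C} below replaces $\C$ by a simpler set for all unimodal maps in $\F$, and for maps with regular critical orbits.

A \emph{splitting} of $\mu\in\M$ is a choice of $s\in[0,1]$, $\mu'\in\M$ and $(\nu,\gamma)\in\C$ with
\[
\mu=(1-s)\mu'+s\nu .
\]
Its \emph{entropy} is $(1-s)h(\mu')$ and its \emph{exponent} is $(1-s)\lambda(\mu')+s\gamma$. Let $\lambda_*(\mu)$ be the least exponent of a splitting of $\mu$. For $\lambda_*(\mu)\le\alpha\le\lambda(\mu)$, let $H(\mu,\alpha)$ be the greatest entropy of a splitting of $\mu$ with exponent at most $\alpha$. We show in Section~\ref{sec:limits} that these extrema are attained.

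\begin{maintheorem}\label{thm:A}
Suppose that $f\in\F$, $\mu\in\M$ and $h,\alpha\in\R$. There exist $\mu_k\in\M$ with
\[
\mu_k\to\mu,\qquad h(\mu_k)\to h,\qquad\lambda(\mu_k)\to\alpha
\]
if and only if $\lambda_*(\mu)\le\alpha\le\lambda(\mu)$ and $0\le h\le H(\mu,\alpha)$. In that case the $\mu_k$ can be taken ergodic.
\end{maintheorem}

In particular, the Lyapunov exponent is discontinuous at $\mu$ if and only if $\mu\ge s\nu$ for some $s>0$ and some $(\nu,\gamma)\in\C$ with $\lambda(\nu)>0$.

Buzzi, Crovisier and Sarig \cite{BCS} discovered, for surface diffeomorphisms, that a loss of exponent forces a loss of entropy. Versions for interval maps are due to Li \cite{Li} and to Delplanque and Li \cite{DL}; see also Dobbs and Todd \cite{DT}. Those results constrain the possible limits, and several of them allow the map to vary. For a fixed map, Theorem~\ref{thm:A} says which measures can carry the loss and how much they can lose, and shows that every permitted loss occurs.

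We now turn to dimension. Write $\lambda(x):=\lim\frac1n\log|Df^n(x)|$ when the limit exists, and for $\alpha\in\R$ let
\[
G(\mu,\alpha):=\{x\in G(\mu):\lambda(x)=\alpha\}.
\]
We denote Hausdorff and packing dimension by $\dim_H$ and $\dim_P$, and put $\dim_{\rm hyp}(f):=\sup\{h(\mu)/\lambda(\mu):\mu\in\M,\ \lambda(\mu)>0\}$.

\begin{maintheorem}\label{thm:B}
Suppose that $f\in\F$ and $\mu\in\M$. The set $G(\mu,\alpha)$ is non-empty if and only if $\lambda_*(\mu)\le\alpha\le\lambda(\mu)$. For every such $\alpha>0$,
\[
\dim_HG(\mu,\alpha)=\dim_PG(\mu,\alpha)=\frac{H(\mu,\alpha)}{\alpha}.
\]
If $\lambda_*(\mu)>0$ then $\dim_HG(\mu)=\dim_PG(\mu)=\max_\alpha H(\mu,\alpha)/\alpha$. If $\lambda_*(\mu)=0$ then $\dim_HG(\mu)\ge\dim_HG(\mu,0)\ge\dim_{\rm hyp}(f)$.
\end{maintheorem}

This determines the dimension of all the sets $G(\mu)$ and $G(\mu,\alpha)$ when $\dim_{\rm hyp}(f)=1$. That is the case for all exact quadratic maps (see \cite[Proposition 9.2]{IT1} and the discussion in \cite{Ar}). When $\dim_{\rm hyp}(f)<1$ and $\lambda_*(\mu)=0$, we obtain only the stated lower bound for $G(\mu,0)$ and $G(\mu)$.

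The closest earlier results concern Birkhoff averages of continuous functions. They were proved by Chung and Takahasi \cite{CT} for Benedicks--Carleson maps and by Arima \cite{Ar} for exact $C^{1+}$ maps with non-flat critical points. There the dimension is expressed by regularising $h/\lambda$ over nearby measures. Theorem~\ref{thm:A} evaluates that regularisation.

Suppose next that $\crit=\{c\}$. Let $z_1>z_2>\cdots$ be the \emph{closest precritical points} to the right of $c$, that is, the points $z>c$ such that for some $n\ge1$ we have $f^n(z)=c$ and $Df^n\neq0$ on $(c,z)$. The corresponding times $\tau_1<\tau_2<\cdots$ are the \emph{cutting times}.

\begin{maintheorem}\label{thm:C}
Suppose that $f\in\F$.
\begin{enumerate}[a)]
\item If $\crit=\{c\}$, then in the definitions of $\lambda_*$ and $H$ the set $\C$ can be replaced by the closed convex hull of the limit points of the sequence
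\[
\Big(\E_{\tau_k}(c),\ \frac1{\tau_k}\log\frac{|f^{\tau_k}(c)-c|}{|z_k-c|}\Big).
\]
\item If for each $c\in\crit$ there are $\nu_c\in\M$ and $\lambda_c>0$ with $f(c)\in G(\nu_c,\lambda_c)$, then $\C$ is the convex hull of the points $(\nu_c,\lambda_c/\ell_c)$.
\end{enumerate}
\end{maintheorem}

The quotient $\lambda_c/\ell_c$ is familiar from the bound periods of Benedicks and Carleson \cite{BC} and from the phase transitions constructed by Coronel and Rivera-Letelier \cite{CR}. Measures generated by the critical orbit are central to the work of Hofbauer and Keller \cite{HK}.

The theorems become explicit for typical maps $x\mapsto ax(1-x)$. For Lebesgue almost every parameter without an attracting cycle, the return map $f$ to a suitable periodic interval around the critical point is, after rescaling, a unimodal map in $\F$ with the following properties. It satisfies the Collet--Eckmann condition \cite{AM1}, so that $\lambda_{\min}:=\inf_{\mu\in\M}\lambda(\mu)>0$ \cite{NS,BK}. It has an ergodic absolutely continuous invariant probability measure $\mu_{ac}$, and $h(\mu_{ac})=\lambda(\mu_{ac})=:\lambda_{ac}$ \cite{Le}. Finally, by a theorem of Avila and Moreira \cite{AM2}, $f(c)\in G(\mu_{ac},\lambda_{ac})$. We call such an $f$ a \emph{typical stochastic quadratic map}.

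\begin{coro}\label{cor:typ}
Let $f$ be a typical stochastic quadratic map. Let $\mu\in\M$, and let $s(\mu)$ be the largest $s$ with $s\mu_{ac}\le\mu$. Then $\lambda_*(\mu)=\lambda(\mu)-s(\mu)\lambda_{ac}/2$ and
\[
\dim_HG(\mu,\alpha)=2-\frac{2\lambda(\mu)-h(\mu)}{\alpha}\qquad\text{for }\lambda_*(\mu)\le\alpha\le\lambda(\mu).
\]
Moreover $\dim_HG(\mu)=h(\mu)/\lambda(\mu)$.
\end{coro}

Thus the finite Lyapunov exponents of points in the basin of $\mu_{ac}$ fill exactly the interval $[\lambda_{ac}/2,\lambda_{ac}]$, and the Lyapunov spectrum inside this basin is $2-\lambda_{ac}/\alpha$.

Our last result concerns the distribution of the exponent at a finite time. Let $d(x):=\dist(x,\crit)$, and let $p(t):=\sup_{\mu\in\M}(h(\mu)-t\lambda(\mu))$ be the pressure function.

\begin{maintheorem}\label{thm:D}
Suppose that $f\in\F$ and $\lambda_{\min}>0$. Suppose also that every $c\in\crit$ satisfies $d(f^n(c))>0$ for $n\ge1$ and $\log d(f^n(c))=o(n)$. Let $\ell=\max_c\ell_c$ and $t^*=\ell/(\ell-1)$. Then, with respect to Lebesgue measure, $\frac1n\log|Df^n|$ satisfies the full large deviation principle on $\R$ with rate function
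\[
\II(\alpha)=\sup_{t\le t^*}\big((1-t)\alpha-p(t)\big).
\]
\end{maintheorem}

This applies to typical stochastic quadratic maps (see Lemma~\ref{lem:reg}). Keller and Nowicki \cite{KN} proved such a principle near the mean for Collet--Eckmann unimodal maps. The full principle of Chung, Rivera-Letelier and Takahasi \cite{CRT} covers continuous observables, which $\log|Df|$ is not. Note that $\II$ is affine, with slope $-1/(\ell-1)$, for $\alpha\le-D^-p(t^*)$, however regular $p$ may be. Transitions of this kind have long been discussed in the physics literature, see for example \cite{GBP}.

The main new tool is Lemma~\ref{lem:dec}. It cuts an orbit into a part which stays away from $\crit$ and a collection of chains, while keeping track of the derivative. The cutting is done backwards in time, which is what allows arbitrary recurrence of the critical points.

\emph{The structure of the paper.} Sections~\ref{sec:dist} and~\ref{sec:horse} contain distortion estimates and the construction of horseshoes. Theorem~\ref{thm:A} is proved in Section~\ref{sec:limits} and Theorem~\ref{thm:B} in Section~\ref{sec:spec}. Section~\ref{sec:crit} contains the proofs of Theorem~\ref{thm:C} and Corollary~\ref{cor:typ}, and Section~\ref{sec:ldp} that of Theorem~\ref{thm:D}.

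\section{Preliminaries: distortion and covering}\label{sec:dist}

From now on $f\in\F$. Intervals of $I$ are closed and non-degenerate, $[x,y]$ is the interval with these endpoints in either order, and $B(x,r)=[x-r,x+r]$. We put $\psi:=\log|Df|$ and $\Lambda:=\max|Df|>1$, and write $S_n$ for Birkhoff sums. For a signed measure $\xi$, let $\|\xi\|$ be the supremum of $\int\varphi\,d\xi$ over $1$-Lipschitz functions with $|\varphi|\le1$. This norm induces the weak$^*$ topology on positive measures.

Since $\psi$ is a decreasing limit of Lipschitz functions, $\xi\mapsto\int\psi\,d\xi$ is upper semicontinuous on probability measures. We also use Ruelle's inequality \cite{Ru}: $h(\mu)\le\max\{\lambda(\mu),0\}$ for ergodic $\mu$.

Let $\PC:=\bigcup_{n\ge1}f^n(\crit)$. Each endpoint of $I$ is the image of an interior point under some iterate, and that iterate has an extremum there. Hence $\partial I\subset\PC$. The countable set $\crit\cup\PC$ contains no periodic point, so it and its preimages are null for every invariant measure.

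The function $N$ satisfies
\begin{equation}\label{eq:N}
\begin{gathered}
N(f^j(J))=\max\{N(J)-j,0\},\qquad |J|\ge\Lambda^{-N(J)},\\
N_\rho:=\sup\{N(J):|J|\ge\rho\}<\infty .
\end{gathered}
\end{equation}
If $Df^n\ne0$ on the interior of $J$ then $n\le N(J)$, because $f$ has an interior critical point. An \emph{$n$-cylinder} is the closure of a component of $\{Df^n\ne0\}$, and $Z_n(x)$ is the one containing a point $x$ of this set. By \eqref{eq:N}, cylinders shrink uniformly as $n\to\infty$. Thus the family $\P$ of components of $I\setminus\crit$ is a generating partition for every invariant measure.

As no critical point is periodic, for each $\eps>0$ there is $\sigma>0$ such that
\begin{equation}\label{eq:visits}
\#\{0\le j<n:d(f^j(x))\le\sigma\}\le\eps n+\#\crit\qquad\text{for all $x$ and $n$}.
\end{equation}
This gives subexponential distortion bounds. Estimates of this type are also used in \cite{CRT}.

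\begin{lema}\label{lem:dist}
There is a non-decreasing sequence $\omega(n)=o(n)$ such that, for every interval $J$, every $n\le N(J)$ and every $x\in J$:
\begin{enumerate}[a)]
\item $\sum_{j<n}|f^j(J)|\le\omega(n)$;
\item $|Df^n(x)|\le e^{\omega(n)}|f^n(J)|/|J|$;
\item if $Df^n\ne0$ on the interior of $J$, then
\[\dist(f^n(x),\partial f^n(J))\le e^{\omega(n)}|Df^n(x)|\dist(x,\partial J);\]
\item if $|f^j(J)|\le d(f^j(x))/2$ for all $j<n$, then $|S_n\psi(y)-S_n\psi(x)|\le\omega(n)$ for all $y\in J$.
\end{enumerate}
In c) and d) the condition $n\le N(J)$ is automatic.
\end{lema}

\begin{proof}
By non-flatness there is $C_0\ge1$ such that
\begin{equation}\label{eq:one}
|Df(y)|\le C_0|Df(x)|\ \text{ if }|y-x|\le d(x),\qquad \max_J|Df|\le C_0\frac{|f(J)|}{|J|}\ \text{ for all }J.
\end{equation}
For the second inequality it is enough to consider short intervals near a critical point $c$. On the quarter of $J$ farthest from $c$, the function $|Df|$ is comparable to its maximum over $J$.

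It follows that b), c) and d) hold for a single iterate with multiplicative constant $C_0$. In c) we use $\dist(x,\partial J)\le d(x)$. In d) we use that $|y-x|\le d(x)/2$ implies $|y-x|\le d(y)$.

Given $\eps>0$, take $\sigma$ as in \eqref{eq:visits}. Choose $\rho\le\eps$ so that $\psi$ varies by at most $\eps$ on each interval of length less than $\rho$ which meets $\{d>\sigma\}$. By \eqref{eq:N} and \eqref{eq:visits}, all but $\eps n+\#\crit+N_\rho$ of the times $j<n$ satisfy $|f^j(J)|<\rho$ and $d(f^j(x))>\sigma$. At such times $C_0$ can be replaced by $e^\eps$. Multiplying the estimates for single iterates, all four statements hold with $\omega(n)$ replaced by $C_1\eps n+C(\eps)$, where $C_1$ does not depend on $\eps$. Let $\omega(n)$ be the infimum of this expression over $\eps$.
\end{proof}

\begin{lema}\label{lem:cover}
Let $n\ge1$ and let $J_1,\dots,J_K$ be disjoint intervals with $f^n(J_i)=I$. There is a probability measure $\xi$ on $\bigcup J_i$ such that $\tilde\mu=\int\E_n(y)\,d\xi(y)$ is invariant and ergodic, and $nh(\tilde\mu)\ge\log K$. If moreover $N(J_i)=n$ and $|J_i|\ge r$ for all $i$, then
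\[
n\lambda(\tilde\mu)\le\log(1/r)+\omega(n).
\]
\end{lema}

\begin{proof}
The points whose $f^n$-orbit stays in $\bigcup J_i$ form a compact set which factors onto the full shift on $K$ symbols. Let $\xi$ be an ergodic lift of the uniform Bernoulli measure. The last assertion follows from Lemma~\ref{lem:dist}\,b).
\end{proof}

The next lemma is known (see \cite[Section 1.2]{CRT}). We include a proof which applies to $C^1$ maps.

\begin{lema}\label{lem:pos}
Every ergodic measure is a limit of ergodic measures with positive exponent. Consequently $0\le h(\mu)\le\lambda(\mu)$ for all $\mu\in\M$, and $\psi$ and $\log d$ are $\mu$-integrable.
\end{lema}

\begin{proof}
Let $\mu$ be ergodic, let $J$ be an interval containing a point $x\in G(\mu)$, and let $n=N(J)$. Two disjoint subintervals of $J$ are mapped by $f^n$ onto $[0,1/3]$ and $[2/3,1]$. Lemma~\ref{lem:cover}, with time $n+N_{1/3}$, gives an ergodic measure with positive entropy, and hence positive exponent. By Lemma~\ref{lem:dist}\,a) these measures tend to $\mu$ as $J$ shrinks to $x$. Upper semicontinuity gives $\lambda(\mu)\ge0$. The rest follows from Ruelle's inequality, the ergodic decomposition and non-flatness.
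\end{proof}

\begin{lema}\label{lem:reg}
Suppose that $\lambda(x)=\alpha\in\R$. Then $\alpha\ge0$ and $\log d(f^n(x))=o(n)$. For each $\eps>0$ and all large $n$,
\begin{equation}\label{eq:reg}
x\in J\ \text{ and }\ |J|\le e^{-n(\alpha+\eps)}\quad\text{imply}\quad|f^n(J)|\le e^{-\eps n/2}.
\end{equation}
Moreover $\log(1/|J|)/N(J)\to\alpha$ as $J\ni x$ shrinks to $x$.
\end{lema}

\begin{proof}
We have $\psi(f^n(x))=o(n)$, and so $\log d(f^n(x))=o(n)$. By induction and Lemma~\ref{lem:dist}\,d), if
\[
|J|e^{\omega(j)}|Df^j(x)|\le d(f^j(x))/2\quad\text{for all }j<n,
\]
then $|f^n(J)|\le|J|e^{\omega(n)}|Df^n(x)|$. If $\alpha<0$, this applies to a fixed $J$ and all $n$, contradicting exactness. If $\alpha\ge0$, it gives \eqref{eq:reg}. For the last statement apply \eqref{eq:reg} and Lemma~\ref{lem:dist}\,b) with $n=N(J)$.
\end{proof}

\section{Preliminaries: horseshoes}\label{sec:horse}

We need Katok's approximation by horseshoes \cite{Ka}, with a base interval which does not depend on the measure. For $C^{1+}$ maps and measures of positive entropy this is done in \cite[Section 3]{Ar}, where the base is also a neighbourhood of a repelling periodic point. We give a proof in the form that we use.

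A \emph{branch} is a surjection $f^n:W\to W'$ between intervals, with $Df^n\ne0$ on $W$. By exactness:
\begin{equation}\label{eq:connect}
\parbox{0.8\textwidth}{if $x\notin\PC$, then every interval contains the domain of a branch onto a neighbourhood of $x$.}
\end{equation}

\begin{lema}\label{lem:katok}
Let $\mu$ be ergodic and $0<\eps<\lambda(\mu)$. There are $\rho>0$ and a compact set $Y\subset I\setminus\PC$ with $\mu(Y)>0$ such that the following holds for all large $n$. Each $x\in Y$ lies in the domain of a branch $f^m:W\to B(f^m(x),\rho)$, with $n\le m\le(1+\eps)n$, such that
\[
\|\E_m(y)-\mu\|\le\eps\quad\text{and}\quad|\tfrac1mS_m\psi(y)-\lambda(\mu)|\le\eps\qquad\text{for all }y\in W.
\]
\end{lema}

\begin{proof}
Put $u(x):=\log^+(2\rho/d(x))$ and
\[
\zeta(x):=\sup\{|\psi(y)-\psi(x)|:y\in I,\ |y-x|\le\min\{\rho,d(x)/2\}\}.
\]
By \eqref{eq:one}, $\zeta\le\log C_0$. By dominated convergence we can fix $\rho<\eps/2$ with $\int(u+\zeta)\,d\mu<\eps/2$. Then $\chi:=\psi-u-\zeta$ has positive integral. Choose $Y$ so that $\E_n$ and the Birkhoff averages of $\psi$, $u$ and $\zeta$ converge uniformly on $Y$ to their expected values.

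Given $x\in Y$, write $x_j=f^j(x)$ and let $m$ maximise $S_j\chi(x)$ over $0\le j\le(1+\eps)n$. For large $n$ we have $m\ge n$. For $j\le m$ put $\rho_j:=\rho\exp(S_j\chi(x)-S_m\chi(x))\le\rho$. For large $n$ we have $B(x,\rho_0)\subset I$. The radius $\rho_je^{-u(x_j)}$ is at most $\min\{\rho,d(x_j)/2\}$. Hence, inductively, the ball of this radius about $x_j$ lies in $I$ and is mapped diffeomorphically over $B(x_{j+1},\rho_{j+1})$. Pull $B(x_m,\rho)$ back through these balls to obtain $W$. For $y\in W$ we have $\|\E_m(y)-\E_m(x)\|\le\rho$ and $|S_m\psi(y)-S_m\psi(x)|\le S_m\zeta(x)$, which gives the estimates.
\end{proof}

Apply the lemma to one measure and one point $x\in Y$. The domains $W$ shrink to $x$, and some interval $J$ lies in infinitely many of the balls $B(f^m(x),\rho)$. Composing with a branch given by \eqref{eq:connect}, we obtain an expanding branch from a subinterval of $J$ onto $J$. So $f$ has a repelling periodic point $q$, and $q\notin\PC$.

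We fix a small interval $X\subset(0,1)$ centred at $q$, on which the local inverse of the return map of $q$ is a contraction. By \eqref{eq:connect}, \emph{every interval contains the domain of a branch onto $X$}.

A \emph{horseshoe of order $n$} is a non-empty family $\W$ of intervals $W\subset X$, each of which is the domain of a branch $f^n:W\to X$. Distinct members are disjoint and lie in distinct $n$-cylinders. Horseshoes can be composed: orders add and cardinalities multiply. We say that $\W$ \emph{$\eps$-approximates} $(\mu,h,\alpha)\in\M\times\R^2$ if, for all $y\in\bigcup\W$,
\[
\|\E_n(y)-\mu\|\le\eps,\qquad|\tfrac1n\log\#\W-h|\le\eps,\qquad|\tfrac1nS_n\psi(y)-\alpha|\le\eps.
\]
All powers of $\W$ then do the same. Finally, let
\[
\A:=\overline{\{(\mu,h(\mu),\lambda(\mu)):\mu\in\M\}}.
\]
This set is compact and convex.

\begin{prop}\label{prop:horse}
A triple belongs to $\A$ if and only if, for every $\eps>0$, it is $\eps$-approximated by a horseshoe. The triples of ergodic measures are dense in $\A$. If $(\mu,h,\alpha)\in\A$ and $0\le h'\le h$, then $(\mu,h',\alpha)\in\A$.
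\end{prop}

\begin{proof}
Let $\HH$ be the set of triples which can be approximated in this way. It is closed. Composing powers of two horseshoes shows that it is convex. Taking subfamilies of high powers shows that it is stable under lowering $h$ within $[0,h]$. Since cylinders shrink, the invariant set of a horseshoe is conjugate to a full shift. The uniform Bernoulli measure therefore induces an ergodic $f$-invariant measure of entropy $\frac1n\log\#\W$. Hence every element of $\HH$ is a limit of triples of ergodic measures. It remains to show that $\A\subset\HH$.

Let $\mu$ be ergodic with $\lambda(\mu)>0$, and apply Lemma~\ref{lem:katok}. Replacing $Y$ by a compact subset of positive measure, we may assume two things. First, by \eqref{eq:connect}, $Y$ lies in the interior of the image of a branch with domain in $X$. Second, the Shannon--McMillan--Breiman limit is uniform on $Y$, so that $Y$ meets at least $\mu(Y)e^{n(h(\mu)-\eps)}$ cylinders of order $n$ when $n$ is large.

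Choose one point of $Y$ in each of these cylinders. Fix finitely many branches onto $X$ such that every ball of radius $\rho$ in $I$ contains the domain of one of them. For large $n$, at least $e^{n(h(\mu)-2\eps)}$ of the chosen points share the same $m$ and the same final branch. Compose the initial branch, the branches of Lemma~\ref{lem:katok} and the final branch, and discard any surplus. The resulting horseshoe $O(\eps)$-approximates the triple of $\mu$. So this triple lies in $\HH$.

If $\mu$ is ergodic and $\lambda(\mu)=0$, the measures of Lemma~\ref{lem:pos} have exponents, and therefore entropies, tending to $0$. So $(\mu,0,0)\in\HH$. The general case follows from the ergodic decomposition, since $\HH$ is closed and convex.
\end{proof}

\section{Limits of entropy and Lyapunov exponents}\label{sec:limits}

We will prove the following statement.

\begin{prop}\label{prop:main}
A triple $(\mu,h,\alpha)$ belongs to $\A$ if and only if $h\ge0$, $\alpha\le\lambda(\mu)$, and $\mu$ has a splitting with entropy at least $h$ and exponent at most $\alpha$.
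\end{prop}

Since $\A$ is compact, this shows that the extrema defining $\lambda_*$ and $H$ are attained. Together with Proposition~\ref{prop:horse}, it proves Theorem~\ref{thm:A}.

\subsection{From chains to measures}
By \eqref{eq:N}, a $\delta$-chain satisfies $-\delta\log\Lambda\le\gamma(\Gamma)\le\log\Lambda$, so $\C_\delta$ is compact. Also, since $m\le\delta n$, the quantity $\frac1n\sum_i\omega(n_i)$ tends to $0$ with $\delta$, uniformly over $\delta$-chains.

\begin{lema}\label{lem:chain}
If $(\nu,\gamma)\in\C$, then $\nu\in\M$ and $(\nu,0,\alpha)\in\A$ for some $\alpha\in[0,\gamma]$. Moreover $\gamma\le\lambda(\nu)/\ell_0$, where $\ell_0=\min_c\ell_c$.
\end{lema}

\begin{proof}
Let $\Gamma$ be a $\delta$-chain and put $N=N(f^{n_m}(U_m))\le\delta n$. There is an interval $J\subset U_1$ which visits $U_2,\dots,U_m$ at the successive times of the chain and satisfies $f^n(J)=f^{n_m}(U_m)$. Apply Lemma~\ref{lem:cover} to $J$ with time $n+N$. By Lemma~\ref{lem:dist}\,a) and b), applied to each $U_i$, the resulting measure satisfies
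\[
\|\tilde\mu-\nu(\Gamma)\|\le\frac1n\sum_i\omega(n_i)+2\delta,\qquad
0\le\lambda(\tilde\mu)\le\gamma(\Gamma)+\frac1n\sum_i\omega(n_i)+\delta\log\Lambda.
\]
Take convex combinations and let $\delta\to0$. Lowering the entropy by Proposition~\ref{prop:horse} gives the first assertion.

Let $\varphi\ge\psi$ be Lipschitz. Every link $(c,U,n)$ satisfies $|f(U)|\le C|U|^{\ell_0}$ and $|f^n(U)|\le1$. By the mean value theorem and Lemma~\ref{lem:dist}\,a),
\[
\ell_0\log\frac{|f^n(U)|}{|U|}\le\log\frac{C|f^n(U)|}{|f(U)|}\le S_n\varphi(c)+C_\varphi(1+\omega(n)).
\]
Summing over links and passing to the limit gives $\ell_0\gamma\le\int\varphi\,d\nu$. Now let $\varphi$ decrease to $\psi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}, sufficiency]
By Lemma~\ref{lem:chain} and convexity, the splitting gives a triple $(\mu,h',\alpha')\in\A$ with $h\le h'\le h(\mu)$ and $\alpha'\le\alpha$. By Proposition~\ref{prop:horse}, both $(\mu,h,\alpha')$ and $(\mu,h,\lambda(\mu))$ belong to $\A$. The triple $(\mu,h,\alpha)$ lies between them.
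\end{proof}

\subsection{From orbits to chains}
For a member $W$ of a horseshoe of order $n$, let $x_W$ be the point of $W$ with $f^n(x_W)=q$. Its orbit never meets $\crit$.

\begin{lema}\label{lem:dec}
For every $\delta>0$ there are $M_0\ge1$ and $\eta>0$ with the following property. Let $W$ be a member of a horseshoe of any order $n$, and put $x_j=f^j(x_W)$. There is a family of disjoint integer intervals $[a,b)\subset[0,n)$, called \emph{blocks}, such that:
\begin{enumerate}[a)]
\item each block has a subdivision $a=t_1<\dots<t_{m+1}=b$ and a chain $\Gamma=(c_i,U_i,t_{i+1}-t_i)_{i=1}^m$ with $x_{t_i}\in U_i$;
\item if $b-a\ge M_0$, then $\Gamma$ is a $\delta$-chain and
\[
\|\E_{b-a}(x_a)-\nu(\Gamma)\|\le\delta,\qquad\frac{S_{b-a}\psi(x_a)}{b-a}\ge\gamma(\Gamma)-\delta;
\]
\item if $M\ge1$ and $j\in[0,n)$ lies in no block of length at least $M$, then $d(x_j)\ge\eta\Lambda^{-M}$.
\end{enumerate}
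\end{lema}

\begin{proof}
Choose $C\ge1$ with $\omega(k)+\log2\le\delta k/2+C$ for all $k$. Choose $\rho\le\dist(X,\partial I)$ so that \eqref{eq:visits} holds with $\sigma=\rho$ and $\eps=\delta/(4C)$. Put $\eta:=\min\{|X|/2,\Lambda^{-N_\rho}\}$. By \eqref{eq:N},
\begin{equation}\label{eq:eta}
|J|\ge\rho\quad\text{implies}\quad|f^k(J)|\ge\eta\ \text{ for all }k\ge0.
\end{equation}

\emph{The blocks.} Let $T_j:=f^j(Z_j(x_0))$; these are the intervals of Hofbauer's extension \cite{Ho}. Thus $T_0=I$ and $T_{j+1}=f(T'_j)$, where $T'_j$ is the closure of the component of $T_j\setminus\crit$ containing $x_j$. Put
\[
r_j:=\dist(x_j,\partial T_j),\qquad r'_j:=\dist(x_j,\partial T'_j)=\min\{r_j,d(x_j)\}.
\]
Then $r_{j+1}\le\Lambda r'_j$. Call $j$ \emph{free} if $r_j\ge\eta$. The times $0$ and $n$ are free, the latter because $T_n\supset X$.

The point $x_j$ divides $T_j$ into two \emph{sides}. Follow a side backwards to the last time it was shortened in passing from some $T_i$ to $T'_i$. If there is no such time, the side is $f^j([0,x_0])$ or $f^j([x_0,1])$. Otherwise it is $f^{j-i}([c,x_i])$, where $i<j$ and $c\in\crit$ is an endpoint of both $T'_i$ and $f^i(Z_j(x_0))$.

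If $j$ is not free, let $\Sigma_j$ be a side of length $r_j$. By \eqref{eq:eta}, it is of the second kind and $|x_i-c|<\rho$. In this case put $\pi(j):=i$. If $j\ge1$ is free, put $\pi(j):=j-1$.

The sequence $n>\pi(n)>\pi^2(n)>\dots>0$ divides $[0,n)$ into intervals $[\pi(j),j)$. Call such an interval \emph{bound} if $j$ is not free. The blocks are the maximal unions of consecutive bound intervals.

If $[a,b)$ is a block, then $b<n$ and $b+1$ is free. If $j$ lies in no block, then $j+1$ is free. So in the situation of c) there is a free time in $(j,j+M]$, and hence $d(x_j)\ge r'_j\ge\eta\Lambda^{-M}$.

\emph{The chains.} Let $[t_i,t_{i+1})$, $1\le i\le m$, be the bound intervals in a block $[a,b)$. Let $c_i$ be the corresponding critical points and put $n_i=t_{i+1}-t_i$. The interval $J_i:=f^{t_i}(Z_{t_{i+1}}(x_0))\subset T'_{t_i}$ has endpoint $c_i$. It is mapped onto $T_{t_{i+1}}$ by $f^{n_i}$, which has no critical point in its interior.

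Starting from $U_{m+1}:=\emptyset$ and working backwards, define $U_i\subset J_i$ by
\[
f^{n_i}(U_i)=\Sigma_{t_{i+1}}\cup U_{i+1}.
\]
Inductively, the right hand side is a subinterval of $T_{t_{i+1}}$, and $U_i\supset[c_i,x_{t_i}]$. This gives a chain $\Gamma$ as in a), with $|U_i|\ge r'_{t_i}$.

\emph{The estimates.} We have
\[
\frac{|f^{n_i}(U_i)|}{|U_{i+1}|}\le1+\frac{r_{t_{i+1}}}{r'_{t_{i+1}}}\le2\,\frac{r_{t_{i+1}}}{r'_{t_{i+1}}}\quad(i<m),\qquad
\frac{|f^{n_m}(U_m)|}{|U_1|}\le\frac{r_{t_{m+1}}}{r'_{t_1}}.
\]
Lemma~\ref{lem:dist}\,c), applied to $J_i$, gives $r_{t_{i+1}}\le e^{\omega(n_i)}|Df^{n_i}(x_{t_i})|\,r'_{t_i}$. Multiplying these inequalities,
\[
(b-a)\gamma(\Gamma)\le\sum_{i=1}^m\log\frac{2r_{t_{i+1}}}{r'_{t_i}}\le S_{b-a}\psi(x_a)+\frac\delta2(b-a)+Cm.
\]
Similarly, Lemma~\ref{lem:dist}\,a) gives $(b-a)\|\E_{b-a}(x_a)-\nu(\Gamma)\|\le\frac\delta2(b-a)+Cm$. Since $d(x_{t_i})<\rho$ for $i\le m$, we have $m\le\frac{\delta}{4C}(b-a)+\#\crit$. Finally $f^{n_m}(U_m)=\Sigma_b$ has length at least $\eta/\Lambda$, so $N(\Sigma_b)\le N_{\eta/\Lambda}$. Thus b) holds for a sufficiently large $M_0$.
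\end{proof}

By \eqref{eq:connect} there are horseshoes whose orbits pass arbitrarily close to $\crit$. By c) such orbits have long blocks. So every $\C_\delta$, and hence $\C$, is non-empty.

\subsection{Chains carry no entropy}
A \emph{predictor} is a function $g:\P^{L+1}\to\mathbb Q\cap(0,1]$, for some $L\ge0$, such that $\sum_{a_0}g(a_0,\dots,a_L)=1$ for all $a_1,\dots,a_L$. Put $\varphi_g(y):=-\log g(a_0,\dots,a_L)$, where $f^i(y)\in a_i$. Set $\varphi_g=0$ on the finite set where this is undefined. The function $\varphi_g$ is bounded, non-negative, and continuous almost everywhere for every invariant measure.

Extend $h$ homogeneously to finite invariant measures $\beta$. Entropy is the decreasing limit of the conditional entropies of $\P$ given $\bigvee_{i=1}^Lf^{-i}\P$, so
\begin{equation}\label{eq:pred}
h(\beta)=\inf_g\int\varphi_g\,d\beta .
\end{equation}
In particular $h$ is upper semicontinuous.

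Fix $\delta$. For $M\ge M_0$, let $R_M(W)$ be the set of times in $[0,n)$ which lie in no block of length at least $M$.

\begin{lema}\label{lem:count}
There is a function $\kappa(\delta)$, tending to $0$ with $\delta$, with the following property. For every $M\ge M_0$, every predictor $g$ and every $u\in\R$, a horseshoe of order $n$ has at most $(\#\P)^Le^{u+\kappa(\delta)n}$ members $W$ with
\[
\sum_{j\in R_M(W)}\varphi_g(f^j(x_W))\le u.
\]
\end{lema}

\begin{proof}
The blocks of length at least $M$ contain at most $\delta n$ links in total. For each link, record its first and last time, its critical point $c_i$, and the side of $c_i$ on which $U_i$ lies. This record is a word of length $n$ in a fixed alphabet, with at most $2\delta n$ non-blank letters. So there are at most $e^{\kappa(\delta)n}$ records, where $\kappa(\delta)\to0$.

A record determines $R=R_M(W)$. It also determines the symbols $a_j$ of the itinerary of $x_W$ for $j\in[0,n)\setminus R$, because during a link the itinerary is that of the points adjacent to $c_i$ on the recorded side. Sum $\prod_{j\in R}g(a_j,\dots,a_{j+L})$ over the words $a_0\cdots a_{n+L-1}$ compatible with the record, first over $a_0$, then over $a_1$, and so on. The result is at most $(\#\P)^L$. Distinct members $W$ have distinct itineraries, and each one counted in the lemma contributes at least $e^{-u}$.
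\end{proof}

We now pass to the limit. The double limit, first in the length of the orbit and then in the length of the blocks, follows the scheme of \cite{BCS}.

\begin{proof}[Proof of Proposition~\ref{prop:main}, necessity]
Let $(\mu,h,\alpha)\in\A$. Then $h\ge0$, and $\alpha\le\lambda(\mu)$ by upper semicontinuity.

Fix $\delta>0$ and enumerate the pairs $(g,M)$ with $g$ a predictor and $M\ge M_0$ an integer. Let $\W_k$ be a horseshoe which $1/k$-approximates the triple. Passing to a power, we can make its order $n_k\ge k$ as large as we like. Since $\#\W_k\ge e^{n_k(h-1/k)}$, Lemma~\ref{lem:count} then provides $W_k\in\W_k$ such that the measures
\[
\beta_{k,M}:=\frac1{n_k}\sum_{j\in R_M(W_k)}\delta_{f^j(y_k)},\qquad y_k:=x_{W_k},
\]
satisfy $\int\varphi_g\,d\beta_{k,M}\ge h-\kappa(\delta)-2/k$ for each of the first $k$ pairs.

Along a subsequence, $\beta_{k,M}\to\beta_M\le\mu$ for every $M$. The measures $\beta_M$ increase to a measure $\beta\le\mu$. Since $R_M(W_k)$ is a union of at most $n_k/M+1$ integer intervals, $\|f_*\beta_M-\beta_M\|\le2/M$. So $\beta$ is invariant. For every $g$ we have $\int\varphi_g\,d\beta\ge\int\varphi_g\,d\beta_M\ge h-\kappa(\delta)$, and so by \eqref{eq:pred}
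\begin{equation}\label{eq:ent}
h(\beta)\ge h-\kappa(\delta).
\end{equation}

Put $s_{k,M}:=1-\beta_{k,M}(I)$. Summing Lemma~\ref{lem:dec}\,b) over the blocks of length at least $M$, we find $(\nu_{k,M},\gamma_{k,M})\in\C_\delta$ such that
\begin{gather*}
\|\E_{n_k}(y_k)-\beta_{k,M}-s_{k,M}\nu_{k,M}\|\le\delta,\\
\frac1{n_k}S_{n_k}\psi(y_k)\ge\int\psi\,d\beta_{k,M}+s_{k,M}\gamma_{k,M}-\delta.
\end{gather*}
By Lemma~\ref{lem:dec}\,c), for fixed $M$ the measures $\beta_{k,M}$ are supported on a fixed compact set disjoint from $\crit$. Hence $\int\psi\,d\beta_{k,M}\to\int\psi\,d\beta_M$. Also $\int\psi\,d\beta_M\to\int\psi\,d\beta$, since $\psi\in L^1(\mu)$. Letting $k\to\infty$ and then $M\to\infty$ along subsequences, we obtain $(\nu,\gamma)\in\C_\delta$ such that, with $s=1-\beta(I)$,
\begin{equation}\label{eq:split}
\|\mu-\beta-s\nu\|\le\delta,\qquad\alpha\ge\int\psi\,d\beta+s\gamma-\delta.
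\end{equation}

Finally let $\delta\to0$ along a sequence for which $\beta$, $\nu$ and $\gamma$ converge. The limit of $(\nu,\gamma)$ lies in $\C$. The integrals $\int\psi\,d\beta$ converge to the integral of the limit, because $\beta\le\mu$ makes $\psi$ uniformly integrable. By \eqref{eq:ent}, \eqref{eq:split} and the upper semicontinuity of entropy, the limit is the required splitting, with $\beta=(1-s)\mu'$.
\end{proof}

\section{The Lyapunov spectrum of generic points}\label{sec:spec}

\begin{lema}\label{lem:moran}
Suppose that $(\mu_k,h_k,\alpha_k)\in\A$, with $\alpha_k>0$ and $h_k\ge\theta\alpha_k$, and that $\mu_k\to\mu$ and $\alpha_k\to\alpha$. Then $G(\mu,\alpha)$ is non-empty and has Hausdorff dimension at least $\theta$.
\end{lema}

\begin{proof}
Let $\W_k$ be a horseshoe, of order $n_k$, which $\alpha_k/(k+1)$-approximates the $k$th triple. Let $D(\W_k)>1$ be the maximum of $|Df^{n_k}|$ on $\bigcup\W_k$. Then
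\[
\liminf_{k\to\infty}\frac{\log\#\W_k}{\log D(\W_k)}\ge\theta.
\]
Choose integers $R_k$ such that both $R_kn_k$ and $R_k\log D(\W_k)$ exceed
\[
k\Big(n_{k+1}+\max\big\{|S_j\psi(y)|:j\le n_{k+1},\ y\in\textstyle\bigcup\W_{k+1}\big\}\Big).
\]
Let $\mathcal V_1,\mathcal V_2,\dots$ consist of $R_1$ copies of $\W_1$, then $R_2$ copies of $\W_2$, and so on. Let $E$ be the non-empty compact set of points which follow these horseshoes in order. By the choice of $R_k$, an unfinished branch makes a negligible contribution to $\E_n$ and to $\frac1nS_n\psi$. Hence $E\subset G(\mu,\alpha)$.

The members of the composition of $\mathcal V_1,\dots,\mathcal V_i$ are disjoint and have length at least $l_i:=|X|/\prod_{j\le i}D(\mathcal V_j)$. We have $l_i\to0$ and $\log l_{i+1}/\log l_i\to1$. Take a probability measure on $E$ which, for every $i$, gives these members equal mass. That mass is at most $l_i^{\theta-o(1)}$. An interval of length $r\in[l_{i+1},l_i)$ meets at most two of them, so it has mass at most $r^{\theta-o(1)}$. The mass distribution principle concludes the proof.
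\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}, the lower bound]
Let $\lambda_*(\mu)\le\alpha\le\lambda(\mu)$. If $\alpha>0$, apply Lemma~\ref{lem:moran} to the constant sequence $(\mu,H(\mu,\alpha),\alpha)$. If $\alpha=0$, then $(\mu,0,0)\in\A$. Take any $\tilde\mu\in\M$ with positive exponent and apply the lemma to
\[
\big(1-\tfrac1k\big)(\mu,0,0)+\tfrac1k\big(\tilde\mu,h(\tilde\mu),\lambda(\tilde\mu)\big),
\]
with $\theta=h(\tilde\mu)/\lambda(\tilde\mu)$. The lower bounds for $G(\mu)\supset G(\mu,\alpha)$ follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}, the upper bound]
Fix $\eps>0$. Let $E_j$ be the set of $x\in G(\mu)$ such that for every $r<1/j$, with $J=B(x,r)\cap I$ and $n=N(J)$, we have $\|\E_n(y)-\mu\|\le\eps$ for all $y\in J$. Let $E'_j$ be the subset of $E_j$ on which in addition $|\frac1n\log(1/r)-\alpha|\le\eps$ for all these $r$. By Lemmas~\ref{lem:dist}\,a) and~\ref{lem:reg},
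\[
G(\mu)=\bigcup_jE_j,\qquad G(\mu,\alpha)\subset\bigcup_jE'_j.
\]
To bound the packing dimensions it suffices to bound the upper box dimensions of $E_j$ and $E'_j$.

Consider $K\ge1$ disjoint balls of small radius $r$, centred in $E_j$ and with the same value of $n$. Lemma~\ref{lem:cover} gives $\tilde\mu\in\M$ with
\begin{equation}\label{eq:pack}
\|\tilde\mu-\mu\|\le\eps,\qquad\log K\le nh(\tilde\mu),\qquad n(\lambda(\tilde\mu)-\eps)\le\log(1/r).
\end{equation}
Below, $o(1)$ refers to $\eps\to0$.

If the centres lie in $E'_j$, then $\lambda(\tilde\mu)\le\alpha+2\eps$. So if $G(\mu,\alpha)\ne\emptyset$, letting $\eps\to0$ and using Theorem~\ref{thm:A} gives $\alpha\ge\lambda_*(\mu)$. Upper semicontinuity gives $\alpha\le\lambda(\mu)$.

Suppose in addition that $\alpha>0$. The function $H(\mu,\cdot)$ is non-decreasing, so Theorem~\ref{thm:A} and compactness give $h(\tilde\mu)\le H(\mu,\alpha)+o(1)$. Also $n\le\log(1/r)/(\alpha-\eps)$. Summing over the possible values of $n$, we see that the upper box dimension of $E'_j$ is at most $H(\mu,\alpha)/\alpha+o(1)$.

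Finally suppose that $\lambda_*(\mu)>0$, and let $D=\max_\alpha H(\mu,\alpha)/\alpha$. Theorem~\ref{thm:A} and compactness give
\[
\lambda(\tilde\mu)\ge\lambda_*(\mu)-o(1),\qquad h(\tilde\mu)\le(D+o(1))(\lambda(\tilde\mu)-\eps).
\]
By \eqref{eq:pack}, $n=O(\log(1/r))$ and $\log K\le(D+o(1))\log(1/r)$. So the upper box dimension of $E_j$ is at most $D+o(1)$.
\end{proof}

\begin{rem}
If $\mu$ is ergodic, every measure with positive weight in a splitting of $\mu$ equals $\mu$. So $\dim_HG(\mu)=h(\mu)/\lambda(\mu)$ for every ergodic $\mu$ with $\lambda(\mu)>0$, unless $(\mu,0)\in\C$. In that exceptional case $\dim_HG(\mu)\ge\dim_{\rm hyp}(f)$.
\end{rem}

\section{The contribution of the critical orbits}\label{sec:crit}

Call a link $(c,U,n)$ \emph{complete} if $f^n(U)$ meets $\crit$. All links in a chain, except perhaps the last, are complete. The last link of a $\delta$-chain becomes complete if we increase $n_m$ until the image first meets $\crit$. This takes at most $\delta n$ iterates, and by \eqref{eq:N} it changes $(\nu(\Gamma),\gamma(\Gamma))$ by $O(\delta)$. So in bounding $\C$ we may assume that all links are complete. Note also that the links with $n_i\le K$ occupy a proportion $O(K\delta)$ of the total time.

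\begin{proof}[Proof of Theorem~\ref{thm:C}]
\emph{Part a).} Let $(\nu_k,\gamma_k)$ be the sequence in the statement, and let $\C'$ be the closed convex hull of its limit points. It suffices to show that $\C'\subset\C$, and that for each $(\nu,\gamma)\in\C$ there is $\gamma'\le\gamma$ with $(\nu,\gamma')\in\C'$.

The point $c$ is an interior turning point. Since cylinders shrink, the sequence $z_k$ is infinite and tends to $c$. For large $k$ let $\hat z_k<c$ be the point with $f(\hat z_k)=f(z_k)$. By non-flatness, $|\hat z_k-c|$ is comparable to $|z_k-c|$.

The map $f^{\tau_k}$ sends each of $[\hat z_k,c]$ and $[c,z_k]$ onto $[c,f^{\tau_k}(c)]$. By exactness this image is not contained in $[\hat z_k,z_k]$. So it contains one of the two halves, which we call $U$. Repeating the link $(c,U,\tau_k)$ many times gives a $2/\tau_k$-chain whose pair is $(\nu_k,\gamma_k+O(1/\tau_k))$. Hence $(\gamma_k)$ is bounded and $\C'\subset\C$.

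Conversely, let $(c,U,n)$ be a complete link. There is $z\in U\setminus\{c\}$ with $f^n(z)=c$. By the mean value theorem and Lemma~\ref{lem:dist}\,b),
\[
\log\frac{|f^n(U)|}{|U|}\ge\log\frac{|f^n(c)-c|}{|z-c|}-\omega(n).
\]
For bounded $n$ the right hand side is bounded below. For large $n$ we have $n=\tau_k$ and $z\in\{z_k,\hat z_k\}$ for some $k$. In that case the right hand side is $n\gamma_k-o(n)$, and $(\nu_k,\gamma_k)$ is close to $\C'$. Averaging over the links of $\delta$-chains and letting $\delta\to0$ proves the second claim.

\emph{Part b).} Since $\lambda_c$ is finite, the orbit of $f(c)$ avoids $\crit$. For a complete link $(c,U,n)$, Lemma~\ref{lem:reg} gives
\[
1\ge|f^n(U)|\ge d(f^n(c))=e^{-o(n)}.
\]
Apply \eqref{eq:reg} and Lemma~\ref{lem:dist}\,b) to $f(c)\in f(U)$, with time $n-1$. They give $|f(U)|=e^{-n\lambda_c+o(n)}$. Therefore, uniformly over complete links,
\begin{equation}\label{eq:link}
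|U|=e^{-n\lambda_c/\ell_c+o(n)}.
\end{equation}
So the pair associated with a long complete link is close to $(\nu_c,\lambda_c/\ell_c)$. For bounded $n$, the quantity $\log(|f^n(U)|/|U|)$ lies between $\log d(f^n(c))$ and $n\log\Lambda$. It follows that $\C$ is contained in the stated convex hull.

For the reverse inclusion, let $U_1$ be a small interval with endpoint $c_1=c$. Given $U_i$, let $n_i\ge1$ be the first time at which its image meets $\crit$. Let $U_{i+1}\subset f^{n_i}(U_i)$ be the interval from $f^{n_i}(c_i)$ to the nearest critical point $c_{i+1}$ in that image. All the links $(c_i,U_i,n_i)$ are complete, and $n_1\to\infty$ as $U_1$ shrinks.

Fix $\eps\in(0,1/2)$. Since $|U_{i+1}|\ge e^{-o(n_i)}$, \eqref{eq:link} gives $K$ such that $n_{i+1}\le\eps n_i$ whenever $n_i\ge K$. Once $n_i<K$, the length of $f^{n_i}(U_i)$ is bounded below in terms of $K$. Thus $N(f^{n_1}(U_1))\le2\eps n_1+C(\eps)$. So the single link $(c,U_1,n_1)$ is a $3\eps$-chain when $U_1$ is small. Hence $(\nu_c,\lambda_c/\ell_c)\in\C$.
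\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:typ}]
By Theorem~\ref{thm:C}\,b), $\C=\{(\mu_{ac},\lambda_{ac}/2)\}$. The splittings of $\mu$ correspond to $s\in[0,s(\mu)]$. They have entropy $h(\mu)-s\lambda_{ac}$ and exponent $\lambda(\mu)-s\lambda_{ac}/2$. This gives the value of $\lambda_*(\mu)$, and also
\[
H(\mu,\alpha)=h(\mu)-2(\lambda(\mu)-\alpha).
\]
By Theorem~\ref{thm:A}, $\lambda_*(\mu)\ge\lambda_{\min}>0$. The quotient $H(\mu,\alpha)/\alpha$ increases with $\alpha$. Now apply Theorem~\ref{thm:B}.
\end{proof}

\begin{rem}
For non-ergodic measures the formula $\dim_HG(\mu)=h(\mu)/\lambda(\mu)$ depends on the critical orbit. Suppose that $\crit=\{c\}$ and that Theorem~\ref{thm:C}\,b) applies with $h(\nu_c)=0$. Let $\mu=(1-s)\mu'+s\nu_c$, where $0<s<1$ and $\mu'$ is ergodic with positive entropy. Then
\[
\dim_HG(\mu)=\frac{(1-s)h(\mu')}{(1-s)\lambda(\mu')+s\lambda_c/\ell_c}>\frac{h(\mu)}{\lambda(\mu)}.
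\]
\end{rem}

\section{Finite time Lyapunov exponents}\label{sec:ldp}

In this section $f$ satisfies the hypotheses of Theorem~\ref{thm:D}. In particular $\crit\cap\PC=\emptyset$. Since $\partial I\subset\PC$, the endpoints of $I$ are not critical, and their orbits also approach $\crit$ at most subexponentially fast. We give them order $\ell_c=1$.

\begin{proof}[Proof of Theorem~\ref{thm:D}, the lower bound]
Let $\mu\in\M$ and $v>0$, and let $c\in\crit$ have order $\ell$. By \eqref{eq:connect} there is a branch $f^k$ from a subinterval of $X$ onto a neighbourhood of $c$. Take a horseshoe of order $n_0$ which $\eps$-approximates $(\mu,h(\mu),\lambda(\mu))$.

Write a large $n$ as $Rn_0+k+j$ with $1\le j\le n_0$. Consider the points which follow the horseshoe $R$ times, then follow the branch, and land at distance between $e^{-vn}$ and $2e^{-vn}$ from $c$. They have Lebesgue measure at least $\exp(-n(\lambda(\mu)-h(\mu)+v+O(\eps)))$. Their last $j-1$ iterates stay away from $\crit$, so they satisfy
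\[
\tfrac1nS_n\psi=\lambda(\mu)-(\ell-1)v+O(\eps).
\]
Thus the lower bound for open sets holds with the non-negative convex function
\[
\II_0(\alpha):=\inf\{\lambda(\mu)-h(\mu)+v:\mu\in\M,\ v>0,\ \lambda(\mu)-(\ell-1)v=\alpha\},
\]
and hence with its lower semicontinuous envelope. Now
\[
\sup_\alpha\big((1-t)\alpha-\II_0(\alpha)\big)=p(t)+\sup_{v>0}v\big((t-1)(\ell-1)-1\big).
\]
This equals $p(t)$ for $t\le t^*$ and $+\infty$ otherwise. By Legendre--Fenchel duality the envelope is $\II$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}, the upper bound]
The function $p$ is finite and continuous, and $t^*>1$. By Chebyshev's inequality, exponential tightness and the upper bound for closed sets therefore follow from
\begin{equation}\label{eq:moment}
\limsup_{n\to\infty}\frac1n\log\int_I|Df^n|^{1-t}\,dx\le p(t)\qquad\text{for all }t<t^*
\end{equation}
(see \cite[Theorem 4.5.3]{DZ}). Fix a small $\eps>0$.

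\emph{The case $t\le0$.} Changing variables on each $n$-cylinder $Z$, the integral is at most $2\sum_Z|Df^n(x_Z)|^{-t}$, for suitable points $x_Z\in Z$ whose orbits avoid $\crit$. By \eqref{eq:pred}, each $\mu\in\M$ has a predictor $g$ and a continuous $\varphi\ge-t\psi$ with $\int(\varphi_g+\varphi)\,d\mu<p(t)+\eps$. The same inequality holds for all probability measures near $\mu$. By compactness of $\M$ there are finitely many pairs $(g,\varphi)$ such that, for large $n$, each $x_Z$ satisfies
\[
|Df^n(x_Z)|^{-t}\le e^{n(p(t)+\eps)}e^{-S_n\varphi_g(x_Z)}
\]
for one of them. As in Lemma~\ref{lem:count}, $\sum_Ze^{-S_n\varphi_g(x_Z)}\le(\#\P)^L$. This proves \eqref{eq:moment}.

\emph{The case $0<t<t^*$.} Here $n$ is large and the implied constants do not depend on $\eps$. Lemma~\ref{lem:cover}, applied to a single interval, gives
\begin{equation}\label{eq:shrink}
\lambda_{\min}N(J)\le\log(1/|J|)+\omega(N(J)),
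\end{equation}
and so $N(J)=O(1+\log(1/|J|))$. Together with \eqref{eq:N}, this gives $\eps'>0$ such that
\begin{equation}\label{eq:back}
|f^j(J)|\le e^{-\eps n}\text{ for some }j\ge0\quad\text{implies}\quad|J|\le e^{-\eps'n}.
\end{equation}

Put $r_i(x):=\dist(f^i(x),\partial f^i(Z_i(x)))$. For $1\le i\le n$, let $L_i(y)$ be the sum of $|Df^i(x)|^{-t}$ over the points $x\in f^{-i}(y)$ with $r_i(x)\ge e^{-\eps n}$. We claim that
\begin{equation}\label{eq:L}
L_i(y)\le e^{ip(t)+O(\eps n)}.
\end{equation}
By Lemma~\ref{lem:dist}\,c), $L_i(y)\le e^{O(\eps n)}\sum|Z|^t$, where the sum is over the $i$-cylinders with $|f^i(Z)|\ge e^{-\eps n}$. These cylinders satisfy $i\le N(Z)\le i+O(\eps n)$. Sort them into $O(n^2)$ classes according to $N(Z)$ and the integer part of $\log|Z|$. Suppose that a class has $K$ members, with $N(Z)=N$ and lengths in $[r,er]$. We can choose at least half of them to be pairwise disjoint, so Lemma~\ref{lem:cover} gives
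\[
\log(K/2)+t\log r-t\omega(N)\le Np(t).
\]
This proves \eqref{eq:L}. In particular the set $\{r_n\ge e^{-\eps n}\}$ contributes $\int L_n(y)\,dy\le e^{np(t)+O(\eps n)}$ to the integral in \eqref{eq:moment}.

Now suppose that $r_n(x)<e^{-\eps n}$. As in the proof of Lemma~\ref{lem:dec}, a shortest side of $f^n(Z_n(x))$ has the form $f^m([c,f^i(x)])$ with $m=n-i\ge1$. Here either $c\in\crit$, or $i=0$ and $c\in\partial I$. Let $V$ be the largest interval with endpoint $c$, on the same side as $f^i(x)$, such that $|f^m(V)|\le e^{-\eps n}$. Then $f^i(x)\in V$, and there are $O(n)$ possible pairs $(i,V)$.

By \eqref{eq:back}, $|f^j(V)|\le e^{-\eps'n}$ for $0\le j\le m$. In particular $V$ is small, so by maximality $|f^m(V)|=e^{-\eps n}$. By the recurrence hypothesis, Lemma~\ref{lem:dist}\,d) applies to $f(c)\in f(V)$ with time $m-1$. Together with non-flatness it gives
\[
|Df^m(y)|=e^{O(\eps n)}\frac{|y-c|^{\ell_c-1}}{|V|^{\ell_c}}\qquad\text{for }y\in V.
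\]
Since $t<t^*$, we have $(\ell_c-1)(t-1)<1$, and we can integrate:
\begin{equation}\label{eq:V}
\int_V|Df^m|^{1-t}\,dy\le e^{O(\eps n)}|V|^t\le e^{-tm\lambda_{\min}+O(\eps n)}\le e^{mp(t)+O(\eps n)}.
\end{equation}
Here we used \eqref{eq:shrink} with $N(V)\ge m$, and then $p(t)\ge-t\lambda_{\min}$.

If $i=0$, this bounds the contribution of $(i,V)$. If $i\ge1$, then $f^i(x)$ is within $e^{-\eps'n}$ of $\crit$, whereas the endpoints of $f^i(Z_i(x))$ are at distance at least $e^{-o(n)}$ from $\crit$. Hence $r_i(x)\ge e^{-\eps n}$. Changing variables and using \eqref{eq:L} and \eqref{eq:V}, the contribution of $(i,V)$ is at most
\[
\int_VL_i(y)\,|Df^m(y)|^{1-t}\,dy\le e^{np(t)+O(\eps n)}.
\]
Summing over $(i,V)$ and letting $\eps\to0$ proves \eqref{eq:moment}.
\end{proof}

\end{document}
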